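\documentclass[a4paper]{article}
\usepackage{amssymb, amsmath, amsthm, cite}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Ree}{{}^2G_2}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}

\begin{document}

\begin{center}\textbf{\large A Sylow Theorem for Subgroups of Odd Index and the Inverse Problem for Solvable Hall Subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textsc{Abstract}. Let $\pi$ be a set of primes containing $2$ but not $3$. We prove that the maximal $\pi$-subgroups of odd index in a finite group are conjugate, provided that the group has no composition factor from three explicit families. Every excluded simple group is a counterexample. The existence of a Hall subgroup is not assumed. As an application, we determine all possible families of subsets of a finite set of primes for which a finite group has solvable Hall subgroups.
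\bigskip

\section{Introduction}

All groups are finite, except for algebraic groups, which are printed in boldface. Let $\pi$ be a set of primes. A \textit{$\pi$-subgroup} is a subgroup whose order has all its prime divisors in $\pi$. It is a \textit{$\pi$-Hall subgroup} if no prime in $\pi$ divides its index.

By P.~Hall's theorem, the maximal $\pi$-subgroups of a solvable group are conjugate Hall subgroups. Both assertions usually fail in nonsolvable groups. Z.~Arad and M.~Ward \cite{AW} proved Hall's conjecture \cite{Hall} that a group with $\{r,s\}$-Hall subgroups for all primes $r,s$ is solvable, and V.N.~Tyutyanov \cite{Tyut} showed that the pairs $\{2,r\}$ suffice. A.A.~Buturlakin and A.P.~Khramova \cite{BK} proved that $\{r,s\}$-Hall subgroups for all $r,s\in\pi$ yield a solvable $\pi$-Hall subgroup. They noted that here the pairs $\{2,r\}$ no longer suffice. More recently, N.~Yang and Buturlakin \cite{YB} proved that the sets of primes for which a given group has Hall subgroups are closed under intersection.

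These results all assume that some Hall subgroups exist. Our main theorem does not. It shows that, once the prime $3$ is omitted, Sylow's theorem nearly always holds for the $\pi$-subgroups containing a Sylow $2$-subgroup. Call a simple group \textit{$\pi$-exceptional} if it is one of the following:

(a) $PSL_n(q)$ with $n$ not a power of $2$, or $E_6(q)$, where $q$ is a power of an odd prime in $\pi$;

(b) $\Ree(q)$, where $\pi$ contains $7$ and an odd prime divisor of $q+1$.

\begin{theorem}\label{t:main} Let $2\in\pi$ and $3\notin\pi$. If no composition factor of $G$ is $\pi$-exceptional, then $G$ has a $\pi$-subgroup $M$ such that every $\pi$-subgroup of odd index in $G$ lies in a conjugate of $M$. This conclusion is false for every $\pi$-exceptional simple group.
\end{theorem}

The prime $3$ has to be omitted, as the $\{2,3\}$-Hall subgroups $A_4$ and $D_{12}$ of $PSL_2(11)$ show.

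The description of subgroups of odd index behind Theorem~\ref{t:main} shows that only the primes $3$ and $7$ obstruct a version of Tyutyanov's theorem for Hall subgroups.

\begin{theorem}\label{t:star} Let $2\in\pi$. A group $G$ has a solvable $\pi$-Hall subgroup if, and only if, for every $r\in\pi$ it has

$(1)$ a $\{2,r\}$-Hall subgroup;

$(2)$ a $\{3,r\}$-Hall subgroup, in case $3\in\pi$;

$(3)$ a $\{7,r\}$-Hall subgroup, in case $3\notin\pi$ and $7\in\pi$.
\end{theorem}

In fact, we find all implications of this kind. For a finite set $\pi$, let $\Gamma_\pi(G)$ be the graph on $\pi$ in which distinct primes $r,s$ are adjacent when $G$ has an $\{r,s\}$-Hall subgroup. Call $r\geqslant5$ a \textit{Ree prime} if the order of $3$ modulo $r$ is $2m$ with $(m,42)=1$, and then put $R_r=\Ree(3^m)$. For example, $R_{61}=\Ree(3^5)$. The graph $\Gamma_\pi(R_r)$ is given explicitly in Lemma~\ref{l:ReeGraph}.

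\begin{theorem}\label{t:inverse} Let $\Gamma$ be a graph on a finite set of primes $\pi$. Then $\Gamma=\Gamma_\pi(G)$ for some group $G$ if, and only if, the following holds.

$(*)$ If two nonadjacent vertices greater than $3$ are both adjacent to $2$, then one of them is $7$, the other is a Ree prime $r$, and every edge of $\Gamma$ is an edge of $\Gamma_\pi(R_r)$.

Consequently, the families
$$\{\sigma\subseteq\pi\mid G\text{ has a solvable $\sigma$-Hall subgroup}\}$$
are exactly the families of cliques of graphs satisfying $(*)$.
\end{theorem}

In particular, when $\pi$ is finite and contains $2$ and $3$, none of the pairs in Theorem~\ref{t:star} can be dropped. We do not solve the analogous problem for nonsolvable Hall subgroups.

Theorem~\ref{t:main} follows from a statement about quotients.

\begin{theorem}\label{t:Reduction} Let $2\in\pi$ and $3\notin\pi$, and let $N\trianglelefteq G$ have no $\pi$-exceptional composition factor. Then $H\mapsto HN/N$ induces a bijection between the conjugacy classes of maximal $\pi$-subgroups of odd index in $G$ and those in $G/N$.
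\end{theorem}

This in turn rests on a property of simple groups.

\begin{prop}\label{p:simple} Let $2\in\pi$ and $3\notin\pi$, and let $S$ be a nonabelian simple group. If $S$ is not $\pi$-exceptional and $D$ is a $\pi$-subgroup of odd index, then the maximal $\pi$-subgroups containing $D$ are conjugate under $N_S(D)$. If $S$ is $\pi$-exceptional, then it has nonconjugate maximal $\pi$-subgroups of odd index.
\end{prop}

Statements like Theorem~\ref{t:Reduction}, and the method of Section~3, go back to H.~Wielandt \cite{W80}. For maximal $\pi$-subgroups of arbitrary index, W.~Guo, D.O.~Revin and E.P.~Vdovin \cite{GRV} showed that such a bijection requires all maximal $\pi$-subgroups of $N$ to be conjugate, which is a severe restriction. The Hall subgroups of even order prime to $3$ in simple groups were classified by Revin and Vdovin \cite{RV}, and Lemma~\ref{l:pairs} can also be read off from their work. Lemma~\ref{l:torus} overlaps with the description of $2$-signalizers by A.S.~Kondrat'ev and V.D.~Mazurov \cite{KM}. Our proof of it uses long root subgroups $SL_2(q)$, an idea due to M.~Aschbacher \cite{A80}. Our results depend on the classification of finite simple groups.

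Section~2 collects preliminary facts. Section~3 derives Theorem~\ref{t:Reduction} from Proposition~\ref{p:simple}, which is proved in Section~4. Theorems~\ref{t:main}--\ref{t:inverse} are proved in Section~5.

\section{Notation and Preliminaries}

We write $G\in E_\pi$ if $G$ has a $\pi$-Hall subgroup. The set of $\pi$-subgroups of odd index in $G$ is denoted by $\cO(G)$, and the set of its maximal members by $\cM(G)$. A group is \textit{$2$-nilpotent} if it has a normal $2$-complement.

Call a group \textit{rigid} if each of its $3'$-subgroups of odd index is a $2$-group. Odd index is preserved by intersecting with normal subgroups and by passing to quotients. Hence a group with rigid composition factors is rigid.

\begin{lemma}\label{l:Hall}\emph{\cite{Hall,W54}} $(1)$ The property $E_\pi$ passes to normal subgroups, quotients and direct products.

$(2)$ The maximal $\pi$-subgroups of a $\pi$-separable group are conjugate $\pi$-Hall subgroups.

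$(3)$ If every composition factor of $G$ has a nilpotent $\pi$-Hall subgroup, then $G\in E_\pi$.
\end{lemma}

\begin{lemma}\label{l:BK}\emph{\cite[Theorem 1]{BK}} A group has a solvable $\pi$-Hall subgroup exactly when it lies in $E_{\{r,s\}}$ for all $r,s\in\pi$.
\end{lemma}

The next two facts are Tits's lemma and the Borel--Tits theorem. Throughout, $Sp_4(2)'$, $G_2(2)'$ and $\Ree(3)'$ are viewed as $A_6$, $PSU_3(3)$ and $PSL_2(8)$, and the Tits group is treated together with the sporadic groups.

\begin{lemma}\label{l:BT}\emph{\cite[\S2.6, \S3.1]{GLS}} Let $S$ be a simple group of Lie type in characteristic~$p$.

$(1)$ If $D\leqslant S$ contains a Sylow $p$-subgroup, then $O^{p'}(P)\leqslant D\leqslant P$ for some parabolic subgroup $P$.

$(2)$ For every $p$-subgroup $Y$ there is a parabolic subgroup $P$ with $Y\leqslant O_p(P)$ and $N_S(Y)\leqslant P$.
\end{lemma}

If $S$ is of Lie type, let $\widehat S$ be its group of inner-diagonal automorphisms. We need the following coarse form of the classification of primitive groups of odd degree.

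\begin{lemma}\label{l:LS}\emph{\cite{LS,Kantor}} Let $S$ be a simple group of Lie type in odd characteristic, not a Ree group. Write $\widehat S=\mathbf G^F$, where $\mathbf G$ is adjoint and $F$ is a Frobenius map. Let $S\leqslant G\leqslant\widehat S$ with $|G:S|$ prime to $6$, and let $H$ be a maximal subgroup of odd index in $G$ not containing $S$. Then one of the following holds.

$(1)$ $S_0\leqslant H\leqslant\widehat{S_0}$, where $S_0$ is of the same type as $S$ over a proper subfield.

$(2)$ There is a proper closed connected $F$-stable subgroup $\mathbf H$ of $\mathbf G$, possibly trivial, with $G\cap\mathbf H\trianglelefteq H$. Every composition factor of $H/(G\cap\mathbf H)$ has order $2$ or $3$, is alternating, or is one of $PSL_3(2)$, $PSU_3(3)$, $PSU_4(2)$, $Sp_6(2)$, $\Omega_8^+(2)$.
\end{lemma}

Case $(2)$ includes the stabilizers of subspaces and decompositions in classical groups, and the parabolic subgroups and normalizers of reductive subgroups in exceptional groups. With $\mathbf H=1$ it covers the remaining subgroups in the lists, such as $A_5$, $M_{10}$, $G_2(2)$ and $\Omega_8^+(2)$.

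\begin{lemma}\label{l:spor}\emph{\cite{A86,Atlas}} Let $H$ be a maximal subgroup of odd index in $S$.

$(1)$ If $S\ne J_1$ is sporadic, then every composition factor of $H$ has order $2$ or $3$, is alternating, is a sporadic group other than $J_1$, is $PSU_4(3)$, or is one of
\begin{equation}\label{e:list}
\begin{gathered}
PSL_3(2),\ PSL_3(4),\ PSL_5(2),\ PSU_4(2),\ PSU_6(2),\\
Sp_6(2),\ Sp_8(2),\ \Omega_8^+(2),\ \Omega_{10}^+(2).
\end{gathered}
\end{equation}

$(2)$ If $S=J_1$, then $H$ is $2^3{:}7{:}3$ or $2\times A_5$. If $S={}^2F_4(2)'$, then $H$ has order $2^{11}\cdot5$ or $2^{11}\cdot3$. Each of these four types forms one conjugacy class.
\end{lemma}

\begin{lemma}\label{l:ReeFacts}\emph{\cite{Kleidman}} Let $S=\Ree(q)$, where $q=3^n>3$, so that $|S|=q^3(q-1)(q^3+1)$.

$(1)$ A Sylow $2$-subgroup $Q$ is elementary abelian of order $8$, and $N_S(Q)=Q{:}7{:}3$ is transitive on the four-subgroups $V$ of $Q$. The centralizer $C_S(V)$ is the direct product of $V$ and a dihedral group of order $(q+1)/2$.

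$(2)$ The maximal subgroups of odd index are $2\times PSL_2(q)$, $C_S(V){:}3$, and the maximal subfield subgroups $\Ree(q_0)$.

$(3)$ There are cyclic Hall subgroups of the pairwise coprime orders $(q-1)/2$, $(q+1)/4$ and $q\pm\sqrt{3q}+1$. Every subgroup of order prime to $6$ lies in a conjugate of one of them.
\end{lemma}

The last lemma of this section is an argument of Hall--Higman type.

\begin{lemma}\label{l:HH} Let $p$ be an odd prime. Suppose an element $a$ of order $4$ normalizes a group $X$ of order prime to $6p$, and $[X,a^2]\ne1$. Then $X$ has an $a$-invariant subgroup $X_0=[X_0,a^2]\ne1$ with the following property. On every $X\langle a\rangle$-module $V$ over $\overline{\mathbb F}_p$, the eigenvalue $-1$ of $a$ has multiplicity at least $\frac17\dim[V,X_0]$.
\end{lemma}

\begin{proof} Let $X_0$ be a minimal $a$-invariant subgroup not centralized by $a^2$. By coprime action it is an $r$-group for a prime $r\geqslant5$. By \cite[Theorem 5.3.7]{Gor} it is special, $a$ is irreducible on $X_0/X_0'$, and $a^2$ inverts this quotient. Thus $X_0=[X_0,a^2]$ and $|X_0/X_0'|\leqslant r^2$. If $X_0$ is nonabelian, it is extraspecial of order $r^3$. In that case $x^2+1$ is irreducible modulo $r$, so $r\geqslant7$, and $a$ centralizes $X_0'$.

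The module $[V,X_0]$ is a direct sum of irreducible $X_0\langle a\rangle$-modules $U$ on which $X_0$ acts nontrivially. Suppose $X_0'$ acts trivially on $U$. Then $a$ permutes the eigenspaces of $X_0$ in orbits of length $4$, so $-1$ has multiplicity $\frac14\dim U$. Otherwise $\dim U=r$. The elements $a,a^2,a^3$ have no nontrivial fixed points on $X_0/X_0'$, so the Brauer character of $U$ has absolute value $1$ at each of them. Hence the multiplicity is at least $(r-3)/4\geqslant r/7$.
\end{proof}

\section{Reduction to the Simple Group Case}

Here we prove Theorem~\ref{t:Reduction}, assuming Proposition~\ref{p:simple}.

\begin{proof} By induction on $|N|$ we may suppose that $N$ is a minimal normal subgroup. We first show that the members of $\cM(N)$ are conjugate in $N$, and that
\begin{equation}\label{e:meet}
H\cap N\in\cM(N)\quad\text{for every }H\in\cM(G).
\end{equation}
Both assertions are clear if $N$ is abelian. Let $N=S_1\times\dots\times S_k$ with $S_i$ nonabelian simple. Taking projections, we see that the members of $\cM(N)$ are the products of members of the sets $\cM(S_i)$. They are conjugate by Proposition~\ref{p:simple} applied to Sylow $2$-subgroups.

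Let $H\in\cM(G)$ and $D=H\cap N$. Since $H$ normalizes the product of the projections of $D$ to the $S_i$, the maximality of $H$ forces $D$ to equal this product. By Proposition~\ref{p:simple}, the group $K=N_N(D)$ is then transitive on the set $\Sigma$ of members of $\cM(N)$ containing $D$.

The quotient $K/D$ has odd order and so is solvable. Hence $HK$ is $\pi$-separable and $H$ is a $\pi$-Hall subgroup of it. In particular, $|K:D|$ is a $\pi'$-number, and so is its divisor $|\Sigma|$. A point stabilizer in the action of $HK$ on $\Sigma$ therefore contains a conjugate of $H$. Thus $H$ normalizes some $M\in\Sigma$. As $HM$ is a $\pi$-group, $M=D$, which proves \eqref{e:meet}.

Fix $M\in\cM(N)$ and put $L=N_G(M)$. Then $G=NL$ by the Frattini argument, and $(L\cap N)/M$ is a $\pi'$-group. By \eqref{e:meet}, every member of $\cM(G)$ has a conjugate in $L$. For $Y\in\cM(G/N)$ let $L_Y$ be the preimage of $Y$ in $L$. This group is $\pi$-separable. Its $\pi$-Hall subgroups contain $M$ and map onto $Y$, so they lie in $\cO(G)$.

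Let $H\in\cM(G)$ lie in $L$, and choose $Y\in\cM(G/N)$ containing $HN/N$. By maximality $H$ is a $\pi$-Hall subgroup of $L_Y$, so $HN/N=Y$. Thus the map on classes is well defined. It is injective because $G=NL$ and the $\pi$-Hall subgroups of $L_Y$ are conjugate. Finally, for any $Y\in\cM(G/N)$, a member of $\cM(G)$ containing a $\pi$-Hall subgroup of $L_Y$ has image $Y$. So the map is surjective.
\end{proof}

\section{The Proof of Proposition~\ref{p:simple}}

In this section $Q$ is a Sylow $2$-subgroup of the group under consideration, and $D$ is a $3'$-subgroup containing $Q$. The proposition is trivial for rigid groups.

\begin{lemma}\label{l:Alt} The alternating groups are rigid.
\end{lemma}

\begin{proof} We use induction on the degree $n$, the case $n\leqslant4$ being clear. Put $m=\lfloor n/4\rfloor$. The group $Q$ contains four-groups whose supports $\Delta_1,\dots,\Delta_m$ are disjoint sets of size $4$.

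Two such four-groups with distinct intersecting supports generate a group of order divisible by $3$. Indeed, if the supports share one point, a commutator is a $3$-cycle. If they share two, the group is transitive on six points. If they share three, the group is $A_5$.

It follows that $D$ permutes the sets $\Delta_i$. Its image in $S_m$ has odd index and is a $2$-group by induction. The kernel embeds in $S_4^m\times S_3$, so it is a $2$-group as well.
\end{proof}

\begin{lemma}\label{l:char2} Proposition~\ref{p:simple} holds for groups of Lie type in characteristic $2$. In these groups every solvable $D$ lies in a Borel subgroup. The groups \eqref{e:list} are rigid.
\end{lemma}

\begin{proof} Let $B=N_S(Q)$. By Lemma~\ref{l:BT}, $O^{2'}(P)\leqslant D\leqslant P$ for a parabolic subgroup $P\geqslant B$. Groups of types $A_1$ and ${}^2A_2$ have order divisible by $3$. So either $P=B$, or $S$ is ${}^2B_2(q)$ or ${}^2F_4(q)$ with $q\geqslant8$ and $P$ is the unique overgroup of $B$ with Levi factor of type ${}^2B_2(q)$. In the latter case $D$ is nonsolvable.

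Thus there is a largest $P_0\geqslant B$ for which $O^{2'}(P_0)$ is a $\pi$-group, and it contains every $\pi$-overgroup of $Q$. Since $P_0/O^{2'}(P_0)$ is abelian, $Q$ lies in a unique maximal $\pi$-subgroup. The last assertion holds because the Borel subgroups of the groups \eqref{e:list} are $\{2,3\}$-groups.
\end{proof}

The group $PSU_3(3)$ is also rigid, as it has order $2^5\cdot3^3\cdot7$ and no subgroup of index $27$. Hence all composition factors listed in Lemma~\ref{l:LS}(2) are rigid.

In the next three lemmas, $S$ is a group of Lie type over $\mathbb F_q$ of odd characteristic $p$, and is not a Ree group.

\begin{lemma}\label{l:2nil} Every $3'$-subgroup $D$ of $\widehat S$ containing a Sylow $2$-subgroup of $S$ is $2$-nilpotent.
\end{lemma}

\begin{proof} We use induction on $|S|$, allowing $S=PSL_2(3)$, for which the claim is trivial. Since $\widehat S/S$ is abelian, we may replace $D$ by a normal subgroup of $2$-power index and assume that $G=SD$ has $|G:S|$ prime to $6$. As $3$ divides $|S|$, the group $D$ lies in a maximal subgroup $H$ of $G$, to which Lemma~\ref{l:LS} applies. In case $(1)$ we finish by induction.

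In case $(2)$ put $H_0=G\cap\mathbf H$ and $D_0=D\cap H_0$. Since $H/H_0$ is rigid, $D/D_0$ is a $2$-group, and it suffices to treat $D_0$. The map from $\mathbf H$ onto its semisimple adjoint quotient gives a homomorphism
$$\mathbf H^F\to\widehat{S_1}\times\dots\times\widehat{S_k}.$$
Here the $S_i$ are groups of Lie type in characteristic $p$, smaller than $S$, and none is a Ree group. The kernel is central modulo a normal $p$-subgroup.

The normal subgroup $O^{p'}(\mathbf H^F)$ of $H_0$ maps onto $S_1\times\dots\times S_k$, and $D_0$ contains one of its Sylow $2$-subgroups. By induction, the image of $D_0$ in each $\widehat{S_i}$ is $2$-nilpotent. Hence so is $D_0$.
\end{proof}

From now on write $S=G/Z(G)$ with $G=\mathbf G^F$ and $\mathbf G$ simply connected. The preimage of a $\pi$-subgroup of $S$ is the direct product of a $\pi$-group and $O_{\pi'}(Z(G))$, so we may work in $G$. Choose $\varepsilon=\pm1$ such that $u=\varepsilon q\equiv1\pmod4$.

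Let $\mathbf T$ be a maximally split torus if $\varepsilon=1$, and its twist by the longest element of the Weyl group $W$ if $\varepsilon=-1$. Put $T=\mathbf T^F$. Then $F$ acts on the cocharacters of $\mathbf T$ as $u\sigma$, where $\sigma$ is a symmetry of the Dynkin diagram. Let $d_i$ be the degrees of $W$, and let $\eta_i$ be the eigenvalues of $\sigma$ on the corresponding basic invariants. The order formulas \cite[\S2.9, \S3.3]{Carter} give
$$|G|_{p'}=\prod_i|u^{d_i}-\eta_i|,\qquad |T|=\prod_i|u-\eta_i|,\qquad |N_G(\mathbf T):T|=\prod_{\eta_i=1}d_i.$$
Now $(u^d-1)_2=(u-1)_2\,d_2$ and $(u^d+1)_2=2$, while the factors with $\eta_i$ of order $3$ have odd product. So $N_G(\mathbf T)$ has odd index, and we take $Q\leqslant N_G(\mathbf T)$. By Lemma~\ref{l:2nil}, $D=QX$ with $X\trianglelefteq D$ of order prime to $6$.

\begin{lemma}\label{l:torus} There is a set $\cT$ of $G$-conjugates of $\mathbf T$, independent of $D$, with the following property. If $p$ does not divide $|X|$, then $X$ lies in a $Q$-invariant member of $\cT$, and any two such members are conjugate under $N_G(D)$.
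\end{lemma}

\begin{proof} Let $\Psi$ be the set of long roots fixed by $\sigma$, and let $i\in\overline{\mathbb F}_p$ have order $4$. For $\alpha\in\Psi$ the element $a_\alpha=\alpha^\vee(i)$ is fixed by $F$, so $a_\alpha\in O_2(T)\leqslant Q$. The subgroup $E=\langle a_\alpha^2\mid\alpha\in\Psi\rangle$ is normal in $Q$.

We claim that $E$ centralizes $X$. If not, take $X_0$ from Lemma~\ref{l:HH} for some $a=a_\alpha$. Suppose first that $\mathbf G$ is not of type $E_8$. Let $V$ be the natural module if $\mathbf G$ is classical, and the Weyl module of dimension $7$, $26$, $27$ or $56$ otherwise. All weights $\lambda$ of $V$ satisfy $|\langle\lambda,\alpha^\vee\rangle|\leqslant1$, so $-1$ is not an eigenvalue of $a$. Hence $X_0$ acts trivially on $V$ and is central, contrary to $X_0=[X_0,a^2]\ne1$.

In type $E_8$ let $V$ be the Lie algebra. There $-1$ has multiplicity $2$, so $\dim[V,X_0]\leqslant14$. But a proper root subsystem of $E_8$ has at most $128$ of the $240$ roots, so $\dim[V,x]\geqslant112$ for every semisimple $x\ne1$. This proves the claim.

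The component group of $C_{\mathbf G}(E)$ is a $2$-group, by repeated use of \cite[Proposition 14.20]{MT}. Therefore $X\leqslant\mathbf C=C_{\mathbf G}(E)^\circ$. If $\beta$ is a root of $\mathbf C$ and $\alpha\in\Psi$, then $\langle\beta,\alpha^\vee\rangle$ is even. As $\alpha$ is long, either $\beta=\pm\alpha$ or $\beta\perp\alpha$.

The set $\Psi$ spans the fixed space of $\sigma$. This is clear if $\sigma=1$. Otherwise $\Psi$ has type $A_1^{\lceil n/2\rceil}$ in $A_n$, type $D_{n-1}$ in $D_n$, type $D_4$ in $E_6$, and type $A_2$ for triality. The fixed space contains the sum of the positive roots, so no root is orthogonal to all of $\Psi$. It follows that the roots of $\mathbf C$ lie in $\Psi$ and form mutually orthogonal pairs $\pm\beta$. Thus
$$\mathbf C=\mathbf T\mathbf K_1\cdots\mathbf K_m\qquad(m\geqslant0),$$
where the $\mathbf K_j\cong SL_2$ commute and are $F$-stable. Moreover, $K_j=\mathbf K_j^F\cong SL_2(q)$ and $|T\cap K_j|=q-\varepsilon$. The group $Q$ permutes the $K_j$, so $Q\cap K_j$ is a Sylow $2$-subgroup of $K_j$.

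Let $\cT$ be the orbit of $\mathbf T$ under $K_1\cdots K_m$. A member of $\cT$ amounts to a choice, in each $\mathbf K_j$, of an $F$-stable maximal torus with $q-\varepsilon$ rational points. For each $j$ there are $q(q+\varepsilon)/2$ choices, an odd number.

Let $X_j\leqslant PGL_2(q)$ be the group induced by $X$ on $\mathbf K_j$. Its order is prime to $6p$. So if $X_j\ne1$, it is cyclic and lies in a unique maximal torus. It is also normalized by a Sylow $2$-subgroup of $PSL_2(q)$. If the torus had order $q+\varepsilon$, the normalizer of $X_j$ in $PSL_2(q)$ would have order $q+\varepsilon\equiv2\pmod4$, which is impossible. Hence the torus has order $q-\varepsilon$.

Thus a member of $\cT$ containing $X$ is prescribed at the indices with $X_j\ne1$ and is arbitrary at the others. These members form a single orbit of odd length under $K_X=\prod_{X_j=1}K_j$. The group $Q$ normalizes $K_X$ and acts on this orbit, so it has a fixed point. By Sylow's theorem any two fixed points are conjugate under $N_{QK_X}(Q)$. This group normalizes $D$, because $K_X$ centralizes $X$.
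\end{proof}

\begin{lemma}\label{l:odd} Proposition~\ref{p:simple} holds for $S$. Moreover, a Borel subgroup of $S$ has even index.
\end{lemma}

\begin{proof} Let $W_0$ be the Weyl group of the $BN$-pair of $S$. By the Bruhat decomposition, the index of a parabolic subgroup of $S$ has the same parity as the index of the corresponding subgroup of $W_0$. This gives the last assertion.

It also shows that a proper parabolic subgroup of odd index exists only if a Sylow $2$-subgroup of $W_0$ fixes a nonzero vector. That is impossible if $-1\in W_0$, if $W_0$ has type $D_n$, or if $W_0=S_n$ with $n$ a power of $2$. So it happens only for $E_6(q)$ and for $PSL_n(q)$ with $n$ not a power of $2$.

Suppose $S$ is not $\pi$-exceptional, and let $D=QX\in\cO(G)$. By coprime action $Q$ normalizes a Sylow $p$-subgroup of $X$. This subgroup is trivial by Lemma~\ref{l:BT}(2) and the previous paragraph. So Lemma~\ref{l:torus} applies to $D$ and to each $M\in\cM(G)$ containing $D$. Applied to $M$, it gives $M=Q\,O_\pi(\mathbf T_1^F)$ for a $Q$-invariant $\mathbf T_1\in\cT$ containing $X$. Applied to $D$, it shows that all such $M$ are conjugate under $N_G(D)$.

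Suppose $S$ is $\pi$-exceptional. Let $P$ be minimal among the parabolic subgroups of odd index in $S$, and let $P^-$ be an opposite parabolic subgroup. They are not conjugate. Indeed, in $PSL_n(q)$ the block sizes of $P$ are the distinct terms of the binary expansion of $n$, and those of $P^-$ come in reverse order. In $E_6(q)$ they represent the two classes with Levi factor $D_5$.

The products of $O_p(P)$ and $O_p(P^-)$ with Sylow $2$-subgroups of $P$ and $P^-$ lie in $\cO(S)$. Assume that both have conjugates in one $M\in\cM(S)$. By Lemma~\ref{l:2nil}, Sylow's theorem and coprime action, conjugates of $O_p(P)$ and $O_p(P^-)$ lie in one $p$-subgroup normalized by a Sylow $2$-subgroup. By Lemma~\ref{l:BT}(2) they lie in $O_p(R)$ for a parabolic subgroup $R$ of odd index. Then $R$ lies in conjugates of both $P$ and $P^-$. By minimality it equals both, a contradiction.
\end{proof}

\begin{lemma}\label{l:Ree} Let $S=\Ree(q)$. Then either $D=Q{:}7\leqslant N_S(Q)$, or $D\leqslant C_S(V)$ for a four-subgroup $V$ of $Q$. Proposition~\ref{p:simple} holds for $S$.
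\end{lemma}

\begin{proof} We use Lemma~\ref{l:ReeFacts}(2) and induction on $q$. A $3'$-subgroup of $PSL_2(q)$ containing a four-group is dihedral and has a central involution. A $3'$-subgroup of $C_S(V){:}3$ lies in $C_S(V)$. In $\Ree(3)=PSL_2(8){:}3$ the only possibilities are $Q$ and $Q{:}7$. This proves the first assertion.

We have $C_S(V)=QC_V$, where $C_V$ is cyclic of odd order $(q+1)/4$. Every nontrivial subgroup of $C_V$ has centralizer $V$ in $Q$. If $O_\pi(C_V)=1$, then $Q$ lies in a unique maximal $\pi$-subgroup.

Let $O_\pi(C_V)\ne1$. The seven groups $QO_\pi(C_V)$ are maximal $\pi$-subgroups, they meet pairwise in $Q$, and they are conjugate under $N_S(Q)$. If $7\notin\pi$, no other maximal $\pi$-subgroup contains $Q$, and the proposition holds. If $7\in\pi$, then $S$ is $\pi$-exceptional and $Q{:}7$ represents a second class.
\end{proof}

It remains to consider the sporadic groups and the Tits group. The group $PSU_4(3)$ is rigid by Lemma~\ref{l:torus}, since $p=3$ and $|T|=4^3$. By Lemma~\ref{l:spor}(1) and induction, every sporadic group other than $J_1$ is rigid.

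In $J_1$ and ${}^2F_4(2)'$, Lemma~\ref{l:spor}(2) shows that the $3'$-subgroups of odd index which are not $2$-groups form a single conjugacy class. Their order is $2^3\cdot7$ and $2^{11}\cdot5$, respectively. Those containing $Q$ are conjugate under $N_S(Q)$ by Sylow's theorem. This completes the proof of Proposition~\ref{p:simple}.

\section{The Proofs of Theorems~\ref{t:main}--\ref{t:inverse}}

The first assertion of Theorem~\ref{t:main} is the case $N=G$ of Theorem~\ref{t:Reduction}. The second is part of Proposition~\ref{p:simple}. For the other theorems we need two lemmas.

\begin{lemma}\label{l:pairs} Let $r,s\geqslant5$ be distinct primes. If $G\in E_{\{2,r\}}\cap E_{\{2,s\}}$ and $G\notin E_{\{r,s\}}$, then $G$ has a composition factor $\Ree(3^n)$ with $(n,42)=1$ such that one of $r,s$ is $7$ and the other divides $3^n+1$.
\end{lemma}

\begin{proof} By Lemma~\ref{l:Hall}, some composition factor $S\in E_{\{2,r\}}\cap E_{\{2,s\}}$ has no nilpotent $\{r,s\}$-Hall subgroup. In particular, $rs$ divides $|S|$. The two given Hall subgroups of $S$ are solvable $3'$-subgroups of odd index. By Section~4, $S$ is not alternating, sporadic or the Tits group.

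In characteristic $2$, Lemma~\ref{l:char2} shows that an abelian Cartan subgroup contains Sylow subgroups for both $r$ and $s$, a contradiction. Let the characteristic $p$ be odd, and suppose $S$ is not a Ree group. Then $p\ne r,s$ by Lemma~\ref{l:2nil}, because a Borel subgroup has even index. By Lemma~\ref{l:torus}, the image of $T$ contains Sylow subgroups for both primes, again a contradiction.

So $S=\Ree(q)$ with $q=3^n$ and $n$ odd. By Lemma~\ref{l:Ree}, each of $r,s$ either divides $q+1$, or equals $7$ with $|S|_7=7$. By Lemma~\ref{l:ReeFacts}(3) they do not both divide $q+1$. Finally, $7\nmid q+1$ means $3\nmid n$, and $|S|_7=(27^n+1)_7=7$ means $7\nmid n$.
\end{proof}

\begin{lemma}\label{l:ReeGraph} Let $S=\Ree(q)$, where $q=3^n>3$ and $(n,42)=1$. For distinct prime divisors $r,s$ of $|S|$, we have $S\in E_{\{r,s\}}$ exactly when $rs$ divides one of
$$14,\quad q(q-1)/2,\quad q+1,\quad q+\sqrt{3q}+1,\quad q-\sqrt{3q}+1.$$
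If $m>1$ divides $n$, then every edge of $\Gamma_\pi(S)$ is an edge of $\Gamma_\pi(\Ree(3^m))$.
\end{lemma}

\begin{proof} A proper subgroup containing a Sylow $3$-subgroup lies in a Borel subgroup, which has order $q^3(q-1)$. This settles the pairs containing $3$. Lemma~\ref{l:Ree} settles the other pairs containing $2$, and Lemma~\ref{l:ReeFacts}(3) settles the rest.

Let $\theta=(3+\sqrt{-3})/2$. The last two numbers in the list are the norms of $\theta^n+1$ and $\theta^n-1$, in some order. Since $n/m$ is odd, $3^m\pm1$ divides $3^n\pm1$ and $\theta^m\pm1$ divides $\theta^n\pm1$, with matching signs. Thus each of the four orders in Lemma~\ref{l:ReeFacts}(3) for $\Ree(3^m)$ divides the corresponding order for $S$. As the latter are pairwise coprime, two prime divisors of $|\Ree(3^m)|$ that are adjacent for $S$ are adjacent for $\Ree(3^m)$. A prime not dividing the order of a group is adjacent to all others.
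\end{proof}

Now we prove Theorem~\ref{t:star}.

\begin{proof} The conditions are necessary by Hall's theorem. Suppose they hold. By Lemma~\ref{l:BK} it is enough to show that $G\in E_{\{r,s\}}$ for distinct $r,s\in\pi$ greater than $3$. If this fails, Lemma~\ref{l:pairs} shows that one of them is $7$ and that $G$ has a composition factor as in Lemma~\ref{l:ReeGraph}. The first fact contradicts $(3)$ if $3\notin\pi$. The second contradicts $G\in E_{\{2,3\}}$ if $3\in\pi$.
\end{proof}

Finally, we prove Theorem~\ref{t:inverse}.

\begin{proof} Let $\Gamma=\Gamma_\pi(G)$, and take two vertices as in $(*)$. By Lemma~\ref{l:pairs} they are $7$ and $r$, where $r$ divides $3^n+1$, $(n,42)=1$, and $S=\Ree(3^n)$ is a composition factor of $G$. The order of $3$ modulo $r$ is then $2m$ with $m>1$ dividing $n$. So $r$ is a Ree prime. Every edge of $\Gamma$ is an edge of $\Gamma_\pi(S)$, and hence of $\Gamma_\pi(R_r)$ by Lemma~\ref{l:ReeGraph}.

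Conversely, let $\Gamma$ satisfy $(*)$. The graph of a direct product is the intersection of the graphs of the factors. It therefore suffices to find, for each pair $e$ of nonadjacent vertices, a group $G_e\notin E_e$ whose graph contains all edges of $\Gamma$.

If both primes in $e$ exceed $3$ and are adjacent to $2$, then $e=\{7,r\}$ as in $(*)$. In this case $G_e=R_r$ works by Lemma~\ref{l:ReeGraph}.

Otherwise $e$ appears in the table below. There $r,s\geqslant5$, and in the last row the primes are labelled so that $\{2,s\}$ is not an edge of $\Gamma$.

\begin{center}
\begin{tabular}{|c|c|l|}\hline
$e$ & $G_e$ & conditions on $t$\\ \hline
$\{2,3\}$ & $PSL_2(t)$ & $t\equiv5\ (8)$, \ $t\equiv-1\ (9)$\\
$\{2,r\}$ & $PSL_2(t)$ & $t\equiv5\ (8)$, \ $t\equiv2\ (9)$, \ $t\equiv-1\ (r)$\\
$\{3,r\}$ & $PSL_2(t)$ & $t\equiv5\ (8)$, \ $t\equiv2\ (9)$, \ $t\equiv1\ (r)$\\
$\{r,s\}$ & $SL_3(t)$ & $t\equiv-1\ (4r)$, \ $t\equiv2\ (9)$, \ $t\equiv1\ (s)$\\ \hline
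\end{tabular}
\end{center}

By Dirichlet's theorem, choose a prime $t\notin\pi$ which satisfies these congruences and is a primitive root modulo every prime in $\pi\setminus(e\cup\{2,3\})$. Modulo those primes $t$ has order at least $4$, so they do not divide $|G_e|$. Only the pairs inside $e\cup\{2,3\}$ remain to be checked.

In the first three rows $|G_e|_2=4$. By Dickson's theorem, a solvable subgroup of order prime to $t$ is $A_4$ or lies in one of the dihedral subgroups $D_{t-1}$ and $D_{t+1}$. Their orders have $2$-parts $4$ and $2$, respectively.

In the first row a $\{2,3\}$-Hall subgroup would contain an element of order $9$ and so lie in $D_{t+1}$, which is impossible. In the second and third rows $A_4$ is a $\{2,3\}$-Hall subgroup. In the second row $D_{t+1}$ contains a $\{3,r\}$-Hall subgroup, and there is no $\{2,r\}$-Hall subgroup. In the third row $D_{t-1}$ contains a $\{2,r\}$-Hall subgroup, and there is no $\{3,r\}$-Hall subgroup.

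In the last row $|G_e|=t^3(t-1)^2(t+1)(t^2+t+1)$. The normalizer of a Singer cycle in $GL_2(t)\leqslant G_e$ is solvable of order $2(t^2-1)$, and it contains a $\{2,3,r\}$-Hall subgroup of $G_e$. The monomial subgroup contains a $\{3,s\}$-Hall subgroup. This covers all pairs except $\{2,s\}$ and $e$.

An $\{r,s\}$-subgroup of $SL_3(t)$ has order prime to $6t$. Its irreducible constituents on the natural module over $\overline{\mathbb F}_t$ therefore have degree $1$, and it is abelian. But the centralizer of a Sylow $s$-subgroup is a split torus, whose order $(t-1)^2$ is prime to $r$. Hence $G_e\notin E_e$.

The assertion about cliques follows from Lemma~\ref{l:BK}.
\end{proof}

\end{document}
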